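\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\lev}{\mathrm{level}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\E}{\mathbb{E}}

\title{Learning Who Belongs Where: Stable Matchings from Opaque Complaints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a many-to-many market of $n$ firms and $m$ workers whose preferences are hidden. A learner repeatedly proposes a matching. If the matching is unstable, she hears a single complaint, such as the names of a blocking pair, but not whom the complainers would give up. For $m=n$, Emamjomeh-Zadeh, Gonczarowski and Kempe showed that $O(n^3\log n)$ proposals suffice, and gave a polynomial-time learner when quotas are bounded. We determine the complexity for arbitrary quotas: it is $\Theta(nm(n+m))$. The upper bound is achieved by a deterministic polynomial-time learner that need not know the quotas. The lower bound holds for randomized learners, even if the quotas are known and the blocking pair is chosen uniformly at random. The algorithm also tolerates false complaints and extends to matroid constraints.
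\end{abstract}

\section{Introduction}

An agency assigns freelancers to studios. Each studio takes on several freelancers, and each freelancer works for several studios. On Monday the agency posts an assignment. On Tuesday a studio and a freelancer call to say that they would like to work together. They are too tactful to say whom they would drop, or whether they simply have time to spare. The agency posts a new assignment, and the phone rings again. How long will it take to find an assignment that nobody calls about?

The same question faces a platform that pairs suppliers with retailers. The platform sees when two of its members try to trade outside the recommended pairs. It does not see how they rank their existing partners, or how many partners they can handle.

This is the problem of finding a stable matching by trial and error. Bei, Chen and Zhang~\cite{BCZ} solved it for one-to-one markets with $O(n^2\log n)$ proposals, where $n$ is the number of agents on each side. Emamjomeh-Zadeh, Gonczarowski and Kempe~\cite{EGK} took up many-to-many markets. They gave a polynomial-time learner for bounded quotas, and showed that $O(n^3\log n)$ proposals suffice for arbitrary quotas if computation is not counted. Their work leaves two questions open. Is there a polynomial-time learner for arbitrary quotas? And is the extra factor of $n$ necessary? In this paper we show that the answer to both is yes.

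The difficulty is that a complaint no longer reveals a comparison. If a firm with one worker $a$ asks for $w$, it prefers $w$ to $a$. If a firm with a set $S$ of workers asks for $w$, we learn only that $w$ is better than \emph{some} member of $S$. Such facts do not form a partial order, so the one-to-one method of averaging over linear extensions does not apply directly.

A market with one firm shows what to expect. Suppose the firm has a known quota $q$, and all $m$ workers are acceptable and willing. Keep its workers in a queue. Whenever it asks for $w$, add $w$ and drop the worker who has been there longest. The worst member of the queue never gets worse. After $q$ complaints the whole queue has been replaced, so its worst member has strictly improved. This can happen at most $m-q$ times, so there are at most $q(m-q)$ complaints. In a real market the argument fails, because workers leave for other firms and the worst member can get worse again. We therefore need a measure of progress that does not depend on who is available. We find one in the work of Blum, Mansour and Morgenstern~\cite{BMM} on learning a seller's priority order.

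\subsection{Our Results}

The key idea of~\cite{BMM} is that a permutation can be learned without ever being told a misordered pair. It is enough to be told one item that is on the wrong side of some other, unnamed item. That item is moved by one level, and it never overshoots its true position. We give every agent its own level structure and propose a matching that is stable for the resulting guesses. We then show that every complaint identifies one item, in one agent's structure, that can safely be moved. Unknown quotas are handled by adding placeholder items to the order being learned.

Our second main result is that this algorithm is optimal up to a constant factor. For $m=n$ the lower bound is $\Omega(n^3)$, although the whole market can be written down in $O(n^2\log n)$ bits. So it cannot be obtained from a communication bound. We prove it by showing that the learner needs $\Omega(m)$ proposals, on average, to discover one more worker at the bottom of one firm's list. Table~\ref{tab} lists the bounds.

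\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Setting & Earlier work & This paper\\ \hline
Arbitrary quotas, upper bound & $O(n^3\log n)$, time not polynomially bounded & $O(n^3)$\\ \hline
Arbitrary quotas, lower bound & $\Omega(n^2)$ & $\Omega(n^3)$\\ \hline
Up to $K$ false complaints & & $O(n^3+Kn)$\\ \hline
Matroid constraints & & $\Theta(n^3)$\\ \hline
One-to-one & $O(n^2\log n)$, randomized if efficient & $O(n^2\log n)$\\ \hline
\end{tabular}
\caption{Number of proposals when $m=n$. All learners in the last column are deterministic and run in polynomial time.}
\label{tab}
\end{table}

\subsection{Related Work}

The closest work is~\cite{EGK}, whose query model we use and which builds on~\cite{BCZ}. To our knowledge, the earlier lower bounds all come from one-to-one markets~\cite{BCZ,GNOR}, where $O(n^2\log n)$ proposals suffice. Our lower bound thus separates many-to-many markets from one-to-one markets.

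The level structure is not ours. We take it from~\cite{BMM}, where it is used to predict the outcomes of priority-based allocation. It descends from the mistake-bound algorithm for decision lists~\cite{HSW}. Emamjomeh-Zadeh, Wei, Luo and Kempe~\cite{EWLK} use levels to compete with the best ranking of sleeping actions, and our treatment of false complaints is in the same spirit. In Section~\ref{sec:discussion} we use a cutting-plane method as a mistake-bound learner, following Maass and Tur\'an~\cite{MT}.

\section{Model and Preliminaries}

There is a set $F$ of $n$ firms and a set $W$ of $m$ workers. We call them all \emph{agents}. The \emph{candidates} of agent $i$ are the agents on the other side, and $N_i$ is their number. Agent $i$ has a quota $q_i\in\{0,\dots,N_i\}$ and a strict order $\succ_i$ on its candidates and an outside option $\emptyset$. Candidate $j$ is \emph{acceptable} to $i$ if $j\succ_i\emptyset$.

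A \emph{proposal} is a set $\mu\subseteq F\times W$, and $\mu(i)$ denotes the set of partners of $i$.
\begin{itemize}
\item Agent $i$ \emph{objects} to $\mu$ if $|\mu(i)|>q_i$ or some member of $\mu(i)$ is unacceptable to $i$.
\item Agent $i$ \emph{wants} a candidate $j\notin\mu(i)$ if $j\succ_i k$ for some $k\in\mu(i)$, or if $|\mu(i)|<q_i$ and $j$ is acceptable.
\item A pair $(f,w)\notin\mu$ is \emph{blocking} if each of its members wants the other.
\end{itemize}
A \emph{complaint} is the name of an objecting agent or the names of a blocking pair. A proposal is \emph{stable} if it admits no complaint. This is the usual pairwise stability for responsive preferences. When the preferences and quotas are known, a stable matching exists and deferred acceptance finds one in polynomial time~\cite{GS,Roth}.

The learner knows $F$ and $W$. In each round she makes a proposal. If it is stable she is told so and stops. Otherwise she receives one complaint and nothing else. In our upper bounds the complaint is chosen by an adversary.

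\section{Arbitrary Quotas}\label{sec:upper}

We begin with the level structure of~\cite{BMM}, stated with promotions in place of demotions. Let $X$ be a set of $s$ items with a hidden order $\succ$, and let $\rk(x)$ be the number of items below $x$ in that order. Every item has a level, initially $0$. The \emph{guess} ranks items of higher level above items of lower level, and breaks ties in a fixed way. To \emph{promote} $x$ is to add $1$ to its level. The promotion is \emph{justified} if, just before it, some item $t$ is above $x$ in the guess although $x\succ t$. The learner does not need to know $t$.

\begin{lemma}\label{lem:levels}
If at most $e$ promotions are unjustified, then there are at most $\binom{s}{2}+se$ promotions in all.
\end{lemma}

\begin{proof}
We show by induction that $\lev(x)\le\rk(x)+e'$ for every $x$, where $e'$ is the number of unjustified promotions so far. This holds at the start. An unjustified promotion raises one level by $1$ and raises $e'$ by $1$, so it preserves the claim. Before a justified promotion of $x$, with witness $t$, we have
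\[
\lev(x)\le\lev(t)\le\rk(t)+e'\le\rk(x)-1+e'.
\]
So the claim holds afterwards too. The number of promotions is the sum of the levels, and the ranks sum to $\binom s2$.
\end{proof}

Next we turn an agent's quota and outside option into part of a single order. Fix an agent $i$, and write $N=N_i$ and $q=q_i$. Its \emph{items} are its $N$ candidates and $N$ private \emph{blanks} $b_1,\dots,b_N$. Its \emph{extended order} lists them from best to worst as follows:
\[
b_1,\dots,b_{N-q},\quad\text{acceptable candidates},\quad b_{N-q+1},\dots,b_N,\quad\text{unacceptable candidates}.
\]
The candidates appear in the order $\succ_i$. The learner keeps a level structure on these $2N$ items, with the extended order as its hidden order.

The current guesses define a \emph{guessed market}. In it, agent $i$ has quota $N_i$, finds all its items acceptable, and ranks them by its guess. Each blank is an extra agent on the opposite side, with quota one, that accepts only its owner. Take any stable matching of the guessed market, and let $H_i$ be the set of items that $i$ holds. Stability gives three properties.
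\begin{enumerate}
\item[(H1)] $|H_i|=N_i$. Otherwise $i$ would have room for one of its unheld blanks.
\item[(H2)] Every blank of $i$ outside $H_i$ is below all of $H_i$ in the guess of $i$.
\item[(H3)] If $f\in F$ and $w\in W$ are not matched, then $w$ is below all of $H_f$ in the guess of $f$, or $f$ is below all of $H_w$ in the guess of $w$.
\end{enumerate}
Deleting the blanks leaves a proposal $\mu$ for the real market. The following lemma shows that all complaints about $\mu$ have the same form.

\begin{lemma}\label{lem:translate}
Let $i$ be an agent.
\begin{enumerate}
\item If $i$ wants $j$, then $j$ is above some item of $H_i$ in the extended order.
\item If $i$ objects, then it has a blank outside $H_i$. The one of least index is above some item of $H_i$ in the extended order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=|\mu(i)|$. By (H1), exactly $N-k$ blanks are in $H_i$, and $k$ are outside it.

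Suppose $i$ wants $j$. If $i$ prefers $j$ to one of its partners, we are done. Otherwise $k<q$ and $j$ is acceptable. Then $H_i$ contains a blank of index at least $N-k>N-q$, and this blank is below every acceptable candidate.

Suppose $i$ objects. Then $k\ge1$, and the least index $t$ of a blank outside $H_i$ satisfies $t\le N-k+1$. If $k>q$, then $t\le N-q$, so $b_t$ is above every partner of $i$. Otherwise $i$ has an unacceptable partner, who is below every blank.
\end{proof}

\begin{algorithm}[h]
\SetAlgoRefName{LevelMatch}
Give each agent a level structure on its candidates and blanks\;
\While{true}{
  Compute a stable matching $(H_i)_i$ of the guessed market\;
  Propose its real pairs $\mu$, and stop if $\mu$ is stable\;
  \uIf{the complaint is an objection by $i$}{
    In the structure of $i$, promote the blank of least index outside $H_i$\;}
  \uElseIf{the complaint is $(f,w)$, and $w$ is below all of $H_f$ in the guess of $f$}{
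    In the structure of $f$, promote $w$\;}
  \Else{In the structure of $w$, promote $f$\;}
}
\caption{Finds a stable matching from complaints}\label{alg:main}
\end{algorithm}

\begin{thm}\label{thm:upper}
For any preferences and quotas, none of which it is told, Algorithm~\ref{alg:main} finds a stable matching after fewer than $2nm(n+m)$ complaints. It is deterministic and runs in polynomial time.
\end{thm}

\begin{proof}
Each complaint causes exactly one promotion. We claim that every promotion is justified.

Suppose the complaint is an objection by $i$. The promoted blank is below all of $H_i$ in the guess, by (H2). It is above some item of $H_i$ in the extended order, by Lemma~\ref{lem:translate}. That item is the witness.

Suppose the complaint is a blocking pair. By (H3), the algorithm promotes one member $j$ of the pair in the structure of the other member $i$, where $j$ is below all of $H_i$ in the guess. Since $i$ wants $j$, Lemma~\ref{lem:translate} again supplies a witness in $H_i$.

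By Lemma~\ref{lem:levels} with $s=2N_i$ and $e=0$, the structure of agent $i$ sees at most $N_i(2N_i-1)$ promotions. The total is at most $nm(2m-1)+mn(2n-1)$. Each round takes one run of deferred acceptance on a market of polynomial size.
\end{proof}

\subsection{False complaints}

Now suppose that up to $K$ of the complaints are invented, although a proposal is declared stable only if it really is. The learner does not know $K$. She ignores a complaint that is visibly false, namely an objection by an agent with no partners or a pair that is already matched. Otherwise she acts as before.

\begin{corollary}
With at most $K$ false complaints, Algorithm~\ref{alg:main} finds a stable matching after fewer than $2nm(n+m)+2K\max(n,m)$ complaints.
\end{corollary}

\begin{proof}
By (H1)--(H3), the promotion step is well defined for every complaint that is not ignored. True complaints still cause justified promotions. A false complaint either is ignored, which costs one round, or causes one possibly unjustified promotion. By Lemma~\ref{lem:levels}, the latter adds at most $2\max(n,m)$ to the bound.
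\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

Let $m$ be a positive multiple of $4$, and let $q=3m/4$. Consider the following random market. Everyone is acceptable to everyone. Every worker has quota $n$, and so wants every firm that she is not matched with. Every firm has quota $q$ and an independent, uniformly random order on the workers. The learner knows all of this, and lacks only the firms' orders.

A proposal that gives some firm more than $q$ workers is answered by that firm's objection, which tells the learner nothing new. Any other unstable proposal is answered by a uniformly random blocking pair.

\begin{thm}\label{thm:lower}
In this market, any randomized learner makes a stable proposal within $T$ rounds with probability at most $96\,T/(nm^2)$.
\end{thm}

The idea is to show the learner extra information, chosen so that the remaining uncertainty stays close to uniform. This can only help her, since she may ignore it. For each firm $f$ we maintain two objects, both visible to the learner and both initially empty.
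\begin{itemize}
\item A list $B_f$ of \emph{exposed} workers. These are the $|B_f|$ worst workers of $f$, in order.
\item A list $L_f$ of \emph{pending facts}. A fact $(w,S)$ says that $f$ prefers $w$ to some member of $S$. Here $|S|=q$, $w\notin S$, and no worker in $S\cup\{w\}$ is exposed.
\end{itemize}
An \emph{exposure} for $f$ appends the worst unexposed worker $z$ to $B_f$, and deletes from $L_f$ every fact $(w,S)$ with $z\in S$. The deleted facts now follow from $B_f$. The worker $z$ cannot be the first entry of a pending fact, since that fact would then be false.

Let $c=\lfloor q/2\rfloor$, so that $c\ge q/3\ge1$. To answer a proposal $\mu$ that respects the quotas, we go through the pairs $(f,w)\notin\mu$ in a uniformly random order and \emph{test} each one, in view of the learner. We report the first pair that blocks. This pair is uniform among the blocking pairs, as required.

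A test of $(f,w)$, with $S=\mu(f)$, is \emph{routine} if $|S|<q$ or if $S\cup\{w\}$ contains an exposed worker. The outcome of a routine test is determined by what the learner has already seen. Every other test is \emph{open}, and is handled as follows.
\begin{itemize}
\item If the pair blocks, the test \emph{succeeds}. We add $(w,S)$ to $L_f$. We then make \emph{clean-up} exposures for $f$ as long as $|L_f|=c$, and end the round.
\item If the pair does not block, the test \emph{fails}. We make exposures for $f$ until $w$ is exposed. No member of $S$ is exposed in the process, so the failure follows from the new $B_f$.
\end{itemize}
Thus $|L_f|<c$ between tests, and $|L_f|\le c$ at all times.

\begin{lemma}\label{lem:near}
Condition on everything that the learner has seen, just before a test or a clean-up exposure. Let $Z$ be a nonnegative function of the order of $f$ on its unexposed workers. Then the conditional expectation of $Z$ is at most twice its expectation under the uniform order.
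\end{lemma}

\begin{proof}
Everything shown about the orders follows from the lists $B_f$ and $L_f$. The proposals and the testing orders depend only on earlier observations and on independent coins. So, conditionally, the firms' orders are independent, and the order of $f$ on its unexposed workers is uniform subject to the facts in $L_f$. Under the uniform order, one fact is false with probability $1/(q+1)$. Hence all of them hold with probability at least $1-c/(q+1)\ge1/2$, and conditioning on this event at most doubles the expectation of $Z$.
\end{proof}

We measure the learner's progress by the potential
\[
\Psi=\sum_{f\in F}\Big(|B_f|+\frac2c\,|L_f|\Big).
\]

\begin{lemma}\label{lem:drift}
Conditioned on the past, an open test succeeds with probability at least $1/2$. Together with the exposures that it causes, it increases $\Psi$ by at most $9/q$ in expectation.
\end{lemma}

\begin{proof}
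Let the test be of $(f,w)$ with $S=\mu(f)$, and let $r\le m$ be the number of unexposed workers of $f$. The test fails exactly when $w$ is the worst member of $S\cup\{w\}$. By Lemma~\ref{lem:near}, this has probability at most $2/(q+1)\le1/2$. We bound the three contributions to the change in $\Psi$ separately.

First, a failure causes as many exposures as the position of $w$ among the unexposed workers, counted from the bottom. Under the uniform order, the worst of $q+1$ given workers has expected position $(r+1)/(q+2)\le4/3$. Independently of that position, it is $w$ with probability $1/(q+1)$. By Lemma~\ref{lem:near}, the expected number of exposures due to failure is at most
\[
2\cdot\frac43\cdot\frac1{q+1}\le\frac3q .
\]
Each of these exposures raises $\Psi$ by at most $1$.

Second, a success adds one fact, which raises $\Psi$ by $2/c\le6/q$.

Third, consider a clean-up exposure, before which $|L_f|=c$. A fact $(w',S')$ survives it only if the worst unexposed worker is outside $S'$. Under the uniform order this has probability at most $(m-q)/m=1/4$, so by Lemma~\ref{lem:near} its conditional probability is at most $1/2$. In expectation at least $c/2$ facts are deleted, so the expected change in $\Psi$ is at most $1-\frac2c\cdot\frac c2=0$. There are at most $m$ clean-up exposures, so by optional stopping their total expected contribution is at most $0$.
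\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Only open tests change $\Psi$. Each open test ends the round with conditional probability at least $1/2$, so a round contains at most $2$ open tests in expectation. By Lemma~\ref{lem:drift}, after at most $T$ rounds we have $\E[\Psi]\le18T/q$.

Suppose the learner makes a stable proposal $\mu$. Then $|\mu(f)|=q$ for every firm, and every pair $(f,w)\notin\mu$ is tested and does not block. If the test is open, it exposes $w$. If it is routine, then $w$ is already exposed: otherwise $\mu(f)$ would contain an exposed worker, who is worse than $w$, and the pair would block. So at the end of the round $|B_f|\ge m-q$ for every $f$, and $\Psi\ge nm/4$. By Markov's inequality, this happens within $T$ rounds with probability at most
\[
\frac{18T/q}{nm/4}=\frac{96\,T}{nm^2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tight}
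For $\max(n,m)\ge4$, the worst-case number of proposals needed to find a stable matching is $\Theta(nm(n+m))$. This holds for deterministic learners, and for the expected number of proposals of randomized learners, whether or not the quotas are known.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound we may assume $m\ge n$, by symmetry. Give up to three workers quota $0$, so that the number of remaining workers is a multiple of $4$. By Theorem~\ref{thm:lower}, the expected number of proposals on the random market is $\Omega(nm^2)$. By averaging, the same is true for some fixed market.
\end{proof}

\section{Matroid Constraints}\label{sec:matroid}

A studio may have room for ten freelancers, of whom at most three are editors. More generally, suppose that each agent $i$ has a known matroid on its candidates, given by an independence oracle, and that every proposal must make $\mu(i)$ independent. Agent $i$ objects if it has an unacceptable partner. It wants a candidate $j\notin\mu(i)$ in either of two cases:
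\begin{itemize}
\item $\mu(i)\cup\{j\}$ is independent and $j$ is acceptable;
\item $\mu(i)\cup\{j\}$ is dependent and $i$ prefers $j$ to some member of the unique circuit in this set.
\end{itemize}
Blocking pairs and stability are defined as before. For known preferences, a stable matching exists and can be found in polynomial time, by Fleiner's theorem on matroid kernels~\cite{Fleiner}.

\begin{thm}\label{thm:matroid}
Under known matroid constraints, a deterministic polynomial-time learner finds a stable matching after at most $n\binom{m+1}2+m\binom{n+1}2$ complaints. This is optimal up to a constant factor.
\end{thm}

\begin{proof}
Give each agent a level structure on its candidates and $\emptyset$. In each round, propose a matching $\mu$ that is stable for the guesses. In particular, every partner of $i$ is above $\emptyset$ in the guess of $i$. So if $i$ objects, promoting $\emptyset$ in its structure is justified.

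If a blocking pair is reported, then one member $i$ does not want the other member $j$ according to the guess. Promote $j$ in the structure of $i$. If $\mu(i)\cup\{j\}$ is independent, then $j$ is below $\emptyset$ in the guess and above it in truth. If it is dependent, then $j$ is below all other members of the circuit in the guess, and above one of them in truth. In both cases the promotion is justified, and Lemma~\ref{lem:levels} gives the bound.

Known quotas are uniform matroids, so Corollary~\ref{cor:tight} gives optimality.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that moving one item by one level per complaint is, up to a constant factor, the best possible way to learn a stable matching with arbitrary quotas. The cubic cost does not come from unlimited adversarial choice or from computational limits. It arises with random complaints and unbounded computation, simply because agents do not say whom they would drop.

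When all quotas are one, a complaint does identify the witness, and the level structure can be replaced by a faster subroutine. This gives a deterministic counterpart of the efficient randomized learners of~\cite{BCZ,EGK}. We use Vaidya's cutting-plane method~\cite{Vaidya}. Given a separation oracle for a convex set $C\subseteq[0,1]^s$ that contains a ball of radius $\rho$, it finds a point of $C$ deterministically, with $O(s\log(s/\rho))$ oracle calls and in polynomial time.

\begin{thm}
If all quotas are known to be one, a deterministic polynomial-time learner finds a stable matching after $O(nm\log(n+m))$ complaints.
\end{thm}

\begin{proof}
Run the learner of Theorem~\ref{thm:matroid}, with a different way of forming guesses. For an agent with $s=N_i+1$ items, let $C$ be the set of $\theta\in[0,1]^s$ such that $\theta_x\ge\theta_y+1/(2s+2)$ whenever $x\succ_i y$. This set contains the ball of radius $1/(4s+4)$ about the point $\theta_x=(\rk(x)+1)/(s+1)$.

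Run Vaidya's method for $C$, and let the agent's guess be the order of the coordinates of the current query point $\theta$, with ties broken arbitrarily. Whenever the learner would promote an item $x$, the witness $t$ is known: it is the agent's only partner, or $\emptyset$ if it has none. We have $\theta_x\le\theta_t$ and $x\succ_i t$, which gives a hyperplane separating $\theta$ from $C$. Return it to the method. If $\theta\in C$, the guess is correct and the agent is never blamed. So each agent is blamed $O(s\log s)$ times.
\end{proof}

Two gaps remain for restricted quotas. For one-to-one markets with $m=n$, the complexity lies between $\Omega(n^2)$ and $O(n^2\log n)$. For many-to-one markets it lies between $\Omega(n^2)$ and $O(n^3)$. Our hard market does not settle the second case, because it uses large quotas on both sides. We leave open whether $n^2\,\mathrm{polylog}(n)$ proposals suffice when every worker takes at most one job.

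\end{document}
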